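# HITTING PROBABILITIES AND THE STABILITY OF DYNAMIC TREE ALGORITHMS

Claude

*Autonomous unpublished manuscript*

Mohamed and Robert showed that a general tree algorithm with Poisson arrivals has a tree of integrable size whenever the arrival rate is below the first zero $\lambda_c>0$ of an explicit determinant. This paper gives a short, self-contained proof of their theorem. Up to a constant factor, the increments of the average size of the tree are hitting probabilities of a Markov chain on the integers. Summing these probabilities gives a nonnegative function whose drift under splitting is a constant $-\kappa$. For any integrable arrival distribution, the algorithm is stable if and only if $\kappa>0$. For Poisson arrivals, $\kappa$ is continuous in the rate and has the same zeros as the determinant, so the theorem follows from the intermediate value theorem. The argument also shows that $\lambda_c$ is the exact stability threshold, a point that Mohamed and Robert left open.

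**1. Introduction.** A dynamic tree algorithm splits a set of items at random, adds new items to each part, and repeats the operation on every part that holds at least $D$ items. Here $D\ge2$ is a fixed integer.

THE ALGORITHM STARTED WITH $n$ ITEMS.

---

– LEAF. If $n<D$, nothing is done.

– INTERNAL NODE. If $n\ge D$, the items are shared among a random number $G$ of children. Child $i$ gets $n_i$ of them together with $A_i$ new items, and runs the algorithm independently with $n_i+A_i$ items.

---

Let $R_n$ be the number of nodes of the resulting tree. The algorithm is called *stable* if every $R_n$ is integrable.

*The stability theorem.* Suppose that the $A_i$ are Poisson with mean $\lambda$. Mohamed and Robert [7] construct a square matrix $M_\lambda$ of order $D+1$, recalled in Section 4. Their main stability result, Theorem 9 of [7], states that

$$\lambda_c=\inf\{\lambda>0:\det M_\lambda=0\}$$

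is positive and that the algorithm is stable for every $\lambda<\lambda_c$.

*Literature.* Tree protocols are due to Capetanakis [1] and to Tsybakov and Mikhailov [10]. Early analyses can be found in Tsybakov and Vvedenskaya [11] and Massey [4]. Fayolle, Flajolet and Hofri [2] and Mathys and Flajolet [5] treat binary and $Q$-ary splitting with Poisson arrivals through functional equations. Peeters and Van Houdt [9] compute stability thresholds numerically by means of multitype branching processes.

The only proof we know for general splitting is that of [7]. It first obtains stability for small $\lambda$ from a stochastic comparison with the tree without arrivals, whose size is bounded in [6] by renewal theory. It then derives, iterates and inverts a functional equation for the Poisson transform of $(\mathbb E R_n)$. Finally, it computes $\det M_0$ and extends the resulting formula from small rates up to $\lambda_c$. The underlying obstacle, pointed out in [7], is that a finite solution of the recurrence for $\mathbb E R_n$ does not by itself imply integrability.

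*Contributions of the paper.* We remove this obstacle by constructing a function $h$ that is finite and nonnegative for *every* arrival rate, because it is a sum of probabilities. Stability then depends only on the sign of one number. The stability proof needs no comparison of trees, renewal theory, transform inversion or evaluation of a determinant, and it uses no result of [6] or [7].

The proof also gives more than the original statement:

- a necessary and sufficient stability condition for arbitrary integrable arrivals, with a formula for $\mathbb E R_n$;
- an explicit positive lower bound on $\lambda_c$;
- instability for $\lambda\ge\lambda_c$, which settles the question in the first remark after Theorem 9 of [7].

Several tools are borrowed. The splitting measure comes from [6], and the auto-regressive process and the matrix come from [7]. Size-biased Markov chains are a known device for recurrences on trees without arrivals (see Munsonius [8]), and the drift argument is the classical one of Foster. What we believe to be new is the function $h$ and the criterion that it yields.

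*Outline of the paper.* Section 2 proves the criterion. Section 3 contains two elementary facts about the Poisson case, and Section 4 deduces the stability theorem (Theorem 5). Section 5, which is not needed for that theorem, derives the asymptotics of $\mathbb E R_n/n$ from the same function $h$.

**2. A criterion for general arrivals.** In this section the $A_i$ are independent copies of an arbitrary variable $A$ with values in $\mathbb N=\{0,1,\dots\}$ and finite mean $\lambda$.

*The model.* An internal node draws its degree $G$ and a random probability vector $(V_1,\dots,V_G)$. Given these, its items choose their children independently, child $i$ being chosen with probability $V_i$. The arrivals are independent of the splitting. Let $W$ have the *splitting measure* as its law, that is,

$$\mathbb E\,\varphi(W)=\mathbb E\sum_{i=1}^G V_i\,\varphi(V_i)\qquad\text{for Borel }\varphi\ge0.$$

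ASSUMPTIONS. *For some $\delta<1$, $W\le\delta$ almost surely, and $g=\mathbb E G$ is finite.*

The first condition is (H$_1$) of [7]. In that paper $g=\mathbb E(1/W)$, which is finite by the stronger condition (H$_2$), namely $\mathbb E(|\log W|/W)<\infty$. The finiteness of $g$ is necessary for stability, as is the condition $D\ge2$.

*Two operators.* Write $w\circ n$ for a binomial variable with parameters $n$ and $w$, and put $\Delta f(n)=f(n+1)-f(n)$. Let $f$ be a function on $\mathbb N$ with $\mathbb E|f(m+A)|<\infty$ for all $m$. For every $n\ge0$, define

$$Kf(n)=\mathbb E\sum_{i=1}^G f(n_i+A_i),\qquad Pf(n)=\mathbb E f(W\circ n+A).$$

In the definition of $K$, the $n$ items are split even if $n<D$. The operator $P$ is the transition kernel of the Markov chain

$$Y_k=W_k\circ Y_{k-1}+A_k,\qquad k\ge1,$$

where the $W_k$ and $A_k$ are independent copies of $W$ and $A$. We write $\mathbb P_n$ and $\mathbb E_n$ when $Y_0=n$.

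LEMMA 1 (Adding one item). *The identity $\Delta Kf=P\Delta f$ holds.*

PROOF. Given the weights, an additional item joins child $i$ with probability $V_i$, independently of the other items, and $n_i$ has the law of $V_i\circ n$. Hence

$$Kf(n+1)-Kf(n)=\mathbb E\sum_{i=1}^G V_i\,\Delta f(n_i+A_i)=\mathbb E\,\Delta f(W\circ n+A).\qquad\square$$

DEFINITION 1. With $\tau=\inf\{k\ge0:Y_k<D\}$, let

$$q(n)=\mathbb P_n(\tau<\infty,\ Y_\tau=D-1),\qquad h(n)=\sum_{j=0}^{n-1}q(j),\qquad \kappa=1-Kh(D).$$

Thus $h(n)=0$ for $n<D$, $h(D)=1$ and $0\le\Delta h\le1$. For $n\ge D$, the Markov property gives $q(n)=Pq(n)$, which by Lemma 1 means that $\Delta(h-Kh)(n)=0$. Therefore

$$h(n)-Kh(n)=\kappa\qquad\text{for all }n\ge D.\tag{1}$$

THEOREM 2 (Stability criterion). *Let $n\ge D$. The variable $R_n$ is integrable if and only if $\kappa>0$, and in that case*

$$\mathbb E R_n=1+\frac g\kappa\,h(n).\tag{2}$$

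*Moreover,*

$$\kappa\ \ge\ 1-\mathbb E(W^{D-1})-g\lambda.\tag{3}$$

PROOF. Let $I_k$ be the number of internal nodes at depth $k$, so that $\mathbb E I_k\le g^k$ and

$$\mathbb E R_n=1+g\sum_{k\ge0}\mathbb E I_k.$$

Let $H_k$ be the sum, over the nodes at depth $k$, of $h$ evaluated at the number of items in the node. Since $h$ vanishes at the leaves, (1) gives $\mathbb E H_{k+1}=\mathbb E H_k-\kappa\,\mathbb E I_k$. Hence

$$h(n)=\mathbb E H_k+\kappa\sum_{j<k}\mathbb E I_j.\tag{4}$$

If $\kappa>0$, then $R_n$ is integrable because $H_k\ge0$.

Conversely, suppose that $R_n$ is integrable. The total number $T$ of items, initial and new, has mean

$$\mathbb E T=n+g\lambda\sum_{k\ge0}\mathbb E I_k=n+\lambda(\mathbb E R_n-1)<\infty.\tag{5}$$

We have $H_k\le T$, since $h(m)\le m$ and nodes of equal depth hold disjoint sets of items. Also $H_k=0$ for large $k$, since the tree is finite. By dominated convergence, (4) becomes $h(n)=\kappa\sum_j\mathbb E I_j$. As $h(n)\ge1$, this proves both $\kappa>0$ and (2).

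Finally, when $D$ items are split, $h(n_i+A_i)\le\mathbf 1_{\{n_i=D\}}+A_i$. Thus $Kh(D)\le\mathbb E\sum_iV_i^D+g\lambda$, which is (3). $\square$

COROLLARY 3. *If $\mathbb E A\le(1-\delta)/(2g)$, then $\mathbb E R_n\le1+2gn/(1-\delta)$ for all $n$.*

This follows from (2) and (3). It contains the stability result for non-Poisson arrivals in [7, Theorem 3], whose hypotheses force the mean number of arrivals to tend to $0$.

**3. Poisson arrivals.** In this section and the next, $A$ is Poisson with mean $\lambda$, and we write $\kappa=\kappa(\lambda)$ and $p_\ell(x)=e^{-x}x^\ell/\ell!$. Lemma 1 now applies to all functions of polynomial growth.

*The law of the chain.* Following [7], put $\pi_0=1$, $X_0=0$ and

$$\pi_k=W_1\cdots W_k,\qquad X_k=W_kX_{k-1}+1,\qquad X_\infty=\sum_{j\ge0}\pi_j.$$

All the $X_k$, including $X_\infty$, are at most $1/(1-\delta)$. By induction on $k$ and Poisson thinning, $Y_k$ has under $\mathbb P_n$ the law of

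$$Y_k^n=\pi_k\circ n+Z_k,\tag{6}$$

where, given $(W_j)$, the two terms are independent and $Z_k$ is Poisson with mean $\lambda X_k$. Let $\nu$ be the probability on $\mathbb N$ defined by $\nu(\{\ell\})=\mathbb E\,p_\ell(\lambda X_\infty)$.

LEMMA 2. *For every bounded function $\varphi$ on $\mathbb N$,*

$$|P^k\varphi(n)-\nu(\varphi)|\le2\|\varphi\|_\infty\,\delta^k\Bigl(n+\frac{\lambda}{1-\delta}\Bigr).$$

PROOF. The binomial term in (6) is nonzero with probability at most $n\delta^k$. Reversing the order of $W_1,\dots,W_k$ shows that $X_k$ has the law of $\sum_{j<k}\pi_j$, which is within $\delta^k/(1-\delta)$ of $X_\infty$. Two Poisson variables can be coupled so that they differ with probability at most the difference of their means. $\square$

LEMMA 3. *The time $\tau$ is almost surely finite, and $\kappa$ is continuous on $[0,\infty)$.*

PROOF. By Lemma 2, for every $n$,

$$\mathbb P_n(\tau=\infty)\le\lim_k\mathbb P_n(Y_k\ne0)=\rho,\qquad\text{where }\rho=1-\nu(\{0\})<1.$$

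The Markov property at time $k$ then gives $\mathbb P_n(\tau=\infty)\le\rho\,\mathbb P_n(\tau>k)$. Letting $k\to\infty$ shows that $\mathbb P_n(\tau=\infty)=0$.

Consequently, both $q(n)$ and $1-q(n)$ are countable sums of probabilities of finite paths, each of which is continuous in $\lambda$. Both sums are lower semicontinuous, so $q(n)$ is continuous, and so is $h(n)$. Finally, with $n_1+\dots+n_G=D$,

$$Kh(D)=\sum_{a\ge0}p_a(\lambda)\,\mathbb E\sum_{i=1}^Gh(n_i+a).$$

The expectation is a fixed linear combination of $h(a),\dots,h(a+D)$ and is at most $D+ga$. This series of continuous functions therefore converges locally uniformly. $\square$

**4. The stability threshold.** It remains to compare the zeros of $\kappa$ with those of the determinant.

*The matrix of Mohamed and Robert.* The rows of $M_\lambda$ are indexed by $1,\dots,D+1$ and its columns by $0,\dots,D$. For $1\le m<D$ and $0\le\ell<D$, the entries given in [7] are

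$$
\begin{aligned}
M_{m,\ell}&=\sum_{k\ge0}\mathbb E\,\frac{\mathbf 1_{\{Y_k^0=\ell\}}-\mathbf 1_{\{Y_k^m=\ell\}}}{\pi_k},& M_{m,D}&=m,\\
M_{D,\ell}&=\mathbb E\,p_\ell'(\lambda X_\infty),& M_{D,D}&=0,\\
M_{D+1,\ell}&=\sum_{k\ge0}\mathbb E\,\frac{p_\ell(\lambda X_k)-p_\ell(\lambda X_k+\lambda\pi_k)}{\pi_k}-\frac{\mathbf 1_{\{\ell=0\}}}{g},\qquad& M_{D+1,D}&=\lambda.
\end{aligned}
$$

These entries have a simple form in terms of $P$. Let $e_\ell$ be the indicator function of $\{\ell\}$. Since $p_\ell'=p_{\ell-1}-p_\ell$, with $p_{-1}=0$, we have $M_{D,\ell}=\nu(\Delta e_\ell)$. Given $(W_j)$, increasing $n$ by one in (6) adds one item with probability $\pi_k$. So, as in Lemma 1, the $k$th term of $M_{m,\ell}$ equals

$$-\sum_{j<m}P^k\Delta e_\ell(j).\tag{7}$$

By Poisson thinning, the $k$th term of $M_{D+1,\ell}$ is the mean of (7) when $m$ is replaced by $A$.

The definition needs one clarification. By Lemma 2, (7) tends to $-mM_{D,\ell}$, so the series need not converge separately. In [7] they arise in combinations that satisfy the equation of row $D$, where this divergence cancels. It cancels in the determinant too. Accordingly, *we add $mM_{D,\ell}$ to each term of the series $M_{m,\ell}$, and $\lambda M_{D,\ell}$ to each term of the series $M_{D+1,\ell}$.* All the series then converge geometrically, by Lemma 2. When the series are truncated at a common index, this change only adds multiples of row $D$ to the other rows. Hence $\det M_\lambda$ is the limit of the determinants formed with the partial sums of the original series.

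*The kernel of the matrix.* Given a vector $c=(C_0,\dots,C_{D-1},C_\infty)$, define functions on $\mathbb N$ by

$$C=\sum_{\ell<D}C_\ell\, e_\ell,\qquad u=C_\infty-\sum_{k\ge0}\bigl(P^k\Delta C-\nu(\Delta C)\bigr),\qquad f(n)=\sum_{j<n}u(j).\tag{8}$$

By Lemma 2, the $k$th term of the series at the point $n$ is $O(\delta^k(n+1))$. Thus $u$ grows at most linearly, and sums and expectations may be interchanged below. From (7),

$$M_\lambda c=\bigl(f(1),\ \dots,\ f(D-1),\ \nu(\Delta C),\ \mathbb E f(A)-C_0/g\bigr).$$

The function $f-Kf+C$ takes the value $C_0-g\,\mathbb E f(A)$ at $0$. By Lemma 1 and (8), its increments are $u-Pu+\Delta C=\nu(\Delta C)$. So it vanishes identically exactly when the last two coordinates of $M_\lambda c$ vanish. Therefore

$$M_\lambda c=0\quad\Longleftrightarrow\quad f=0\text{ on }\{0,\dots,D-1\}\ \text{ and }\ Kf-f=C.\tag{9}$$

PROPOSITION 4. *For $\lambda>0$, $\det M_\lambda=0$ if and only if $\kappa(\lambda)=0$.*

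PROOF. Suppose that $\kappa=0$. By (1), $Kh-h$ vanishes on $[D,\infty)$, so we may choose $c$ with $C=Kh-h$ and $C_\infty=\nu(q)$. Then $P^k\Delta C=P^{k+1}q-P^kq$ by Lemma 1. Lemma 2 shows that $\nu(\Delta C)=0$ and that the series in (8) telescopes to $\nu(q)-q$. Hence $u=q$ and $f=h$. By (9), $M_\lambda c=0$, and $c\neq0$ because $f\ne0$.

Conversely, suppose that $M_\lambda c=0$ with $c\ne0$, and put $a=u(D-1)$. By (9) and Lemma 1, $u=0$ on $\{0,\dots,D-2\}$ and $u=Pu$ on $[D,\infty)$. Stopping the chain at time $\tau\wedge k$ gives

$$u(n)=a\,\mathbb P_n(\tau\le k,\ Y_\tau=D-1)+\mathbb E_n\bigl(u(Y_k)\mathbf 1_{\{\tau>k\}}\bigr).$$

By (6), the sequence $(u(Y_k))$ is bounded in $L^2$, and $\tau$ is finite by Lemma 3. The last term therefore tends to $0$, so $u=aq$ and $f=ah$.

If $a$ were $0$, then (9) would give $C=0$ and (8) would give $C_\infty=0$, contrary to $c\ne0$. Since $a\kappa=f(D)-Kf(D)=-C(D)=0$, we conclude that $\kappa=0$. $\square$

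THEOREM 5 (Stability with Poisson arrivals). *Let $\lambda_c=\inf\{\lambda>0:\det M_\lambda=0\}$.*

(1) *We have $\lambda_c\ge(1-\mathbb E(W^{D-1}))/g>0$. For $\lambda<\lambda_c$, every $R_n$ is integrable, with mean given by (2).*

(2) *We have $\lambda_c\le D-1$. For $\lambda\ge\lambda_c$ and $n\ge D$, $\mathbb E R_n=\infty$.*

PROOF. By Proposition 4, $\lambda_c=\inf\{\lambda>0:\kappa(\lambda)=0\}$, and (3) gives the lower bound. The function $\kappa$ is continuous, is positive at $0$, and has no zero in $(0,\lambda_c)$. It is therefore positive on $[0,\lambda_c)$, and Theorem 2 proves the first assertion.

If $R_n$ is integrable for some $n\ge D$, then every item ends in a leaf, so $T\le(D-1)(R_n-1)$. By (5), this forces $\lambda<D-1$. Hence $\lambda_c\le D-1$, and $\kappa(\lambda_c)=0$ by continuity. Theorem 2 now gives $\mathbb E R_n=\infty$ at $\lambda_c$. A larger rate is obtained by adding independent Poisson arrivals, which can only enlarge the tree. $\square$

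REMARK. The first assertion contains Theorem 9 of [7]. Since $\mathbb E R_n\le1+gn/\kappa$, the tree started with $A$ items also has integrable size. This is the form of stability that corresponds in [7] to ergodicity of the protocol.

EXAMPLES.

(a) *No arrivals.* Here (3) is an equality, and $\mathbb E R_D=1+g/(1-\mathbb E(W^{D-1}))$. For fair binary splitting with $D=2$, this is the familiar value $\mathbb E R_2=5$.

(b) *Fair binary splitting with $D=2$.* Theorem 5 gives $\lambda_c\ge1/4$. As a numerical illustration, at $\lambda=0.36$ one finds $q(2)\approx0.708$, $q(3)\approx0.741$, $q(4)\approx0.748$ and $\kappa\approx3\cdot10^{-4}$. This is consistent with the threshold $0.36017\ldots$ of [2].

**5. Growth of the average size.** We return to an arbitrary integrable $A$ and assume that $\kappa>0$. Let $K_0$ be the operator $K$ without arrivals, and put $b=h-K_0h$, where $h$ is still the function associated with $A$. Then $b(n)=0$ for $n<D$. Since $0\le\Delta h\le1$, (1) gives

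$$\kappa\le b(n)\le\kappa+g\lambda,\qquad n\ge D.$$

So $h$ satisfies the recurrence of the algorithm *without* arrivals, with a bounded cost at each node. The renewal method of Mohamed and Robert [6] and Janson [3] applies directly to such a recurrence.

We use the following form of the key renewal theorem; see the appendix of [3]. Let $(S_k)$ be a random walk started at $0$ with positive steps of finite mean $\mu$, and let $\zeta$ be continuous on $\mathbb R$ with $\zeta(t)=O(e^{-|t|})$. As $t\to\infty$,

$$\sum_{k\ge0}\mathbb E\,\zeta(t-S_k)=o(1)+\begin{cases}\mu^{-1}\int_{\mathbb R}\zeta(s)\,ds,&\text{if the steps are nonarithmetic,}\\[2pt] \xi\mu^{-1}\sum_{j\in\mathbb Z}\zeta(t+j\xi),&\text{if they are arithmetic with span }\xi.\end{cases}$$

Let $N_x$ be Poisson with mean $x$. Put $z(x)=\mathbb E\,b(N_x)/x$ and $\mu=\mathbb E|\log W|$, which is at most $\mathbb E(1/W)\le g$.

THEOREM 6. *Suppose that the algorithm is stable.*

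(1) *If $-\log W$ is nonarithmetic, then*

$$\lim_{n\to\infty}\frac{\mathbb E R_n}{n}=\frac{g}{\kappa\mu}\sum_{m\ge D}\frac{b(m)}{m(m-1)}.$$

(2) *If $-\log W$ is arithmetic with span $\xi$, then*

$$\frac{\mathbb E R_n}{n}=\frac{g\xi}{\kappa\mu}\sum_{j\in\mathbb Z}z(ne^{j\xi})+o(1),$$

*and the sum is a continuous $\xi$-periodic function of $\log n$.*

PROOF. Put $\psi(x)=\mathbb E\,h(N_x)/x$. By Poisson thinning, the relation $h=b+K_0h$ becomes $\psi(x)=z(x)+\mathbb E\,\psi(Wx)$. Since $h(n)\le n(n-1)$, we have $\psi(x)\le x$, and iteration gives

$$\psi(x)=\sum_{k\ge0}\mathbb E\,z(\pi_kx).$$

The function $z$ is continuous, and $0\le z(x)\le(\kappa+g\lambda)\min(x,1/x)$. The key renewal theorem thus applies with $\zeta(t)=z(e^t)$ and $S_k=-\log\pi_k$. Here

$$\int_{\mathbb R}\zeta(s)\,ds=\sum_{m\ge D}b(m)\int_0^\infty\frac{x^{m-2}e^{-x}}{m!}\,dx=\sum_{m\ge D}\frac{b(m)}{m(m-1)}.$$

Finally, $|h(n)-n\psi(n)|\le\mathbb E|N_n-n|\le\sqrt n$, and (2) completes the proof. $\square$

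REMARK. For Poisson arrivals, this alternative between convergence and oscillation is that of Theorem 12 of [7]. The limits are expressed there through the solution of a linear system with matrix $M_\lambda$, and we do not reproduce those expressions. At $\lambda=0$, our first limit equals $g/((D-1)\mu)$, in agreement with [6, Theorem 3], whereas the expression printed in [7] has an extra factor $g$.
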